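\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Geodesics of plurisubharmonic functions]
{Optimal regularity of plurisubharmonic geodesics on strongly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the weak geodesic between two smooth strictly plurisubharmonic functions with zero boundary values on a strongly pseudoconvex domain $\Omega\subset\C^n$ is of class $C^{1,1}$ on $\bar\Omega\times[0,1]$ away from the corner $\partial\Omega\times\{0,1\}$. No symmetry is assumed. The Hessian grows at most like the reciprocal of the distance to the corner. We show that this rate is sharp and determine exactly when the Hessian is bounded. The proof rests on a quantitative boundary estimate on the Levi flat part of the boundary.
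\end{abstract}

\maketitle

\section{Introduction}

By the work of Mabuchi, Semmes and Donaldson \cite{Mabuchi,Semmes,Donaldson}, geodesics in the space of K\"ahler metrics on a closed manifold $X$ solve a homogeneous complex Monge-Amp\`ere equation on the product of $X$ with an annulus. Chen \cite{Chen} constructed weak solutions with bounded Laplacian, and Chu-Tosatti-Weinkove \cite{CTW} proved that they are of class $C^{1,1}$. They need not be $C^2$, by Lempert-Vivas \cite{LV} and Darvas-Lempert \cite{DL}. The corresponding geodesics for plurisubharmonic functions on a domain were introduced by Berman-Berndtsson \cite{BB}, Rashkovskii \cite{Ras} and Abja \cite{Abja}. Here we settle the regularity problem for these local geodesics.

Let $\Omega\subset\C^n$, $n\geq1$, be a bounded strongly pseudoconvex domain with smooth boundary, and let
$$\mathcal H=\{\varphi\in C^\infty(\bar\Omega):\ \ddb\varphi>0 \mbox{ on }\bar\Omega,\ \varphi=0\mbox{ on }\partial\Omega\}.$$
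We regard a function of $(z,t)\in\C^n\times\R$ as a function of $(z,z_{n+1})\in\C^{n+1}$ through $t=z_{n+1}+\bar z_{n+1}$. The \textit{geodesic} joining $\varphi_0,\varphi_1\in\mathcal H$ is the largest plurisubharmonic function $\Phi$ on $\Omega\times(0,1)$ with $\Phi\leq(1-t)\varphi_0+t\varphi_1$. It is the solution, in the sense of Bedford-Taylor \cite{BT}, of
\begin{equation}\label{main}
\begin{aligned}
&(\ddb\Phi)^{n+1}=0\ \mbox{ in }\Omega\times(0,1),\\
&\Phi(\cdot,0)=\varphi_0,\quad\Phi(\cdot,1)=\varphi_1,\quad \Phi=0\ \mbox{ on }\partial\Omega\times[0,1].
\end{aligned}
\end{equation}

The boundary in \eqref{main} consists of two Levi flat \textit{faces} $\{t=0\}$, $\{t=1\}$ and a weakly pseudoconvex \textit{lateral} part. They meet along the \textit{corner}
$$\mathcal C=\partial\Omega\times\{0,1\}.$$
The lateral boundary contains complex curves on which the data vanish, so there is no strict subsolution of class $C^2$ up to the boundary. The estimates of \cite{CKNS,Guan,Krylov} therefore do not apply.

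Abja \cite{Abja} proved that $\Phi$ is Lipschitz. For the ball he also obtained interior bounds on the second derivatives in $z$, by means of automorphisms. Abja-Dinew \cite{AD1} proved interior $C^{1,1}$ regularity for the analogous problem for convex functions, and showed by examples that global $C^{1,1}$ regularity fails in both settings. In the complex setting they treated torus invariant endpoints, first on complete Reinhardt domains \cite{AD1,AD2} and recently on general Reinhardt domains \cite{AD3}. To our knowledge, even interior $C^{1,1}$ regularity has remained open without symmetry.

\subsection{Statement of main results}

We write $\nabla$ for the gradient in $z$, $D^2$ for the real Hessian in $(z,t)$, and $v_\xi$ for the derivative of $v$ along a real vector $\xi$. Put
$$d(z)=\mathrm{dist}(z,\partial\Omega),\qquad \mathfrak d(z,t)=d(z)+\min\{t,1-t\}.$$
Thus $\mathfrak d$ is comparable to the distance to $\mathcal C$.

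\begin{theorem}\label{thm1}
For any $\varphi_0,\varphi_1\in\mathcal H$, the geodesic $\Phi$ is locally of class $C^{1,1}$ on $(\bar\Omega\times[0,1])\setminus\mathcal C$. Almost everywhere we have
\begin{equation}\label{est1}
|D^2\Phi|\leq\frac{C}{\mathfrak d},
\end{equation}
\begin{equation}\label{est2}
\Phi_{\xi\xi}\leq C\Big(|\xi|^2+\frac{|(\varphi_0)_\xi|^2}{\mathfrak d}\Big)\quad\mbox{for all }\xi\in\R^{2n},
\end{equation}
where $C$ depends only on $\Omega$, $\varphi_0$ and $\varphi_1$. In particular $\Phi\in W^{2,p}(\Omega\times(0,1))$ for every $p<2$.
\end{theorem}

The behavior at the corner is governed by the rooftop envelope $P$, the largest plurisubharmonic function on $\Omega$ below $\min\{\varphi_0,\varphi_1\}$. It belongs to $C^{1,1}(\bar\Omega)$, see Proposition \ref{roof}.

\begin{theorem}\label{thm2}
Let $\varphi_0,\varphi_1\in\mathcal H$.
\begin{enumerate}
\item We have $\nabla\Phi(p,t)=\nabla P(p)$ for $p\in\partial\Omega$ and $0<t<1$.
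\item If $\nabla\varphi_j(p)\neq\nabla P(p)$ for some $(p,j)\in\mathcal C$, then the essential upper limit of $\mathfrak d\,|D^2\Phi|$ at $(p,j)$ is positive.
\item $\Phi\in C^{1,1}(\bar\Omega\times[0,1])$ if and only if $\nabla\varphi_0=\nabla\varphi_1=\nabla P$ on $\partial\Omega$.
\end{enumerate}
\end{theorem}

So the rate in \eqref{est1} is attained whenever $\nabla\varphi_0$ and $\nabla\varphi_1$ differ somewhere on $\partial\Omega$. It can be attained even when $\varphi_0=\varphi_1$ near $\partial\Omega$, see Remark \ref{example}.

\subsection{Sketch of the proof of Theorem \ref{thm1}}

We follow the idea of Yuan's quantitative boundary estimate \cite{Yuan}. On a Levi flat boundary, the double normal derivative is bounded by the square of the tangential-normal derivatives. The latter are then estimated with explicit dependence on whatever quantity is not yet under control. For the Monge-Amp\`ere equation this scheme goes back to Chen \cite{Chen}. In those papers the quantity in question is the gradient. Here it is the distance to the corner.

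We first remove the lateral boundary. We continue both endpoints past $\partial\Omega$ by one steep function, round off the resulting crease, and solve a non-degenerate equation over a torus. The solutions $u$ approximate $\Phi$. On the part of the face $\{t=0\}$ where $u_t<0$ we prove
\begin{equation}\label{scheme}
u_{tt}\leq C(1+|\nabla u_t|^2),\qquad|\nabla u_t|\leq Cd^{-1/2}.
\end{equation}
The usual barrier on a ball of radius $d$ gives only $|\nabla u_t|\leq Cd^{-2}$. The exponent $1/2$ comes from a new term in the barrier, the real part of the square of a function which is nearly holomorphic for the linearized operator.

To pass to the interior we use two features of the homogeneous equation, familiar from Monge-Amp\`ere foliations \cite{BK,RWN}: along each leaf the solution is harmonic and its $t$-derivative is constant. We need no foliation, only the corresponding identities for the linearized operator. They let us apply the maximum principle on $\{u_t<0\}$ alone, where only the corner at $t=0$ matters. There we bound $u_{tt}$ by an argument of Pogorelov type \cite{Pog}, and the derivatives in $z$ by a barrier modeled on those of Krylov \cite{Krylov}. The set $\{\Phi_t>0\}$ is handled by symmetry, and $\Phi=P$ on $\{\Phi_t=0\}$.

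\subsection*{Organization}
Section \ref{sec2} constructs the approximate solutions, and Section \ref{sec3} collects the lemmas used to estimate them. We prove \eqref{scheme} in Section \ref{sec4} and the global estimates in Section \ref{sec5}. The theorems are proved in Section \ref{sec6}. Appendix \ref{app} treats the rooftop envelope.

\section{Preliminaries}\label{sec2}

Extend $\varphi_0,\varphi_1$ smoothly to $\C^n$ and put $\rho=\varphi_0$. By the Hopf lemma, $-\varphi_0$ and $-\varphi_1$ are comparable to $d$ on $\Omega$. We can therefore fix $A\geq2$ and a bounded neighborhood $U$ of $\bar\Omega$ such that both $\varphi_j$ are strictly plurisubharmonic on $\bar U$, $A\rho\leq\varphi_j$ on $\Omega$, and
$$A\rho-\varphi_j\geq\rho>0,\quad\nabla\rho\neq0\quad\mbox{on }\bar U\setminus\bar\Omega.$$
With $a=\sup_\Omega|\varphi_0-\varphi_1|$ we have $\Phi\geq\max\{A\rho,\varphi_0-at,\varphi_1-a(1-t)\}$, so $\Phi$ attains its boundary values.

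Fix a smooth convex function $m$ on $\R$ with $m(x)=0$ for $x\leq0$ and $m(x)=x-1$ for $x\geq2$. For large $k$ define
\begin{equation}\label{ext}
\varphi_j^k=\varphi_j\ \mbox{ on }\Omega,\qquad
\varphi_j^k=\varphi_j+\tfrac1k\, m\big(k(A\rho-\varphi_j)\big)\ \mbox{ on }\bar U\setminus\Omega.
\end{equation}
These functions are smooth, strictly plurisubharmonic, and bounded in $C^1$ independently of $k$. They satisfy $\varphi_j^k\geq\max\{\varphi_j,A\rho-1/k\}$, and $\varphi_j^k=A\rho-1/k$ where $\rho\geq2/k$. Moreover
\begin{equation}\label{chi}
\varphi_0^k=\chi(\rho),\quad \chi(x)=x\mbox{ for }x\leq0,\quad1\leq\chi'\leq A,\quad0\leq\chi''\leq Ck.
\end{equation}

Embed $\bar U$ in a large flat torus $X$, and let $S=\{0\leq t\leq1\}/\sqrt{-1}\,\mathbb Z$. We use the following special case of \cite[Theorem 1.1]{Yuan}; see also Guan-Li \cite{GL}.

\begin{theorem}[\cite{Yuan}]\label{cited}
Let $\theta$ be a smooth real $(1,1)$-form on $X\times S$, not necessarily closed, and let $\underline\phi$ be smooth with $\theta+\ddb\underline\phi>0$. For every small $\varepsilon>0$ there is a unique $\phi\in C^\infty(X\times S)$ with
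$$\theta+\ddb\phi>0,\quad\det(\theta_{\alpha\bar\beta}+\phi_{\alpha\bar\beta})=\varepsilon,\quad\phi=\underline\phi\mbox{ on }X\times\partial S.$$
Its $C^2$ norm is bounded independently of $\varepsilon$.
\end{theorem}

Let $\theta$ be a positive $(1,1)$-form on $X$ equal to $A\ddb\rho$ on $\bar U$. Extend $\phi_j=\varphi_j^k-A\rho+1/k$ by zero to $X$, and apply Theorem \ref{cited} to
$$\underline\phi=(1-t)\phi_0+t\phi_1+C_k\,t(t-1)$$
with $C_k$ large. By uniqueness, $\phi$ depends only on $(z,t)$. On $\bar U\times[0,1]$ we set $u=\phi+A\rho-1/k$. Then
\begin{equation}\label{eq}
\det(u_{\alpha\bar\beta})=\varepsilon,\qquad u(\cdot,j)=\varphi_j^k,\qquad|u|_{C^2}\leq M_k,
\end{equation}
with $M_k\geq1$ independent of $\varepsilon$. Greek indices run from $1$ to $n+1$.

\smallskip
\noindent\textbf{Conventions.} The letters $C,c$ denote positive constants depending only on $\Omega,\varphi_0,\varphi_1$. The symbol $o(1)$ denotes a quantity which tends to zero uniformly as $\varepsilon\to0$, with $k$ and all other parameters fixed. For $\eta>0$ let
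$$\Sigma_\eta=\{(z,t)\in\bar U\times[0,1]:\ u_t\leq-\eta\}.$$
We say that an assertion holds \textit{on $\Sigma$} if, for every $\eta>0$, it holds on $\Sigma_\eta$ whenever $k\geq k(\eta)$ and $\varepsilon\leq\varepsilon(k,\eta)$. The constants $C,c$ never depend on $\eta$, $k$ or $\varepsilon$.

\begin{lemma}\label{basic}
For $k$ large and $\varepsilon\leq\varepsilon(k)$ the following hold.
\begin{enumerate}
\item $u\leq(1-t)\varphi_0^k+t\varphi_1^k$ and $|u_t|\leq C_1$, with $C_1$ independent of $k,\varepsilon$.
\item $\Phi-1/k-o(1)\leq u\leq\Phi$ on $\bar\Omega\times[0,1]$.
\item On $\Sigma$ we have $\rho<2/k$, and $z\in\Omega$ if $t=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first inequality holds because $u$ is convex in $t$. Take $C_1\geq1+\sup|\phi_0-\phi_1|$. For small $\varepsilon$ the function $\phi_0-C_1t+t^2$ is a subsolution, and it lies below $\phi$ on the boundary. Hence $u_t(\cdot,0)\geq-C_1$. Similarly $u_t(\cdot,1)\leq C_1$.

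(2) The upper bound follows from (1) and the definition of $\Phi$. Since $\Phi\geq A\rho$ with equality on the lateral boundary, the extension of $\Phi$ by $A\rho$ is plurisubharmonic on $U\times(0,1)$. Let $\tilde\phi$ equal $\Phi-A\rho$ for $z\in\Omega$ and $0$ for $z\in X\setminus\Omega$. Then $\theta+\ddb\tilde\phi\geq0$, and $\tilde\phi\leq\phi$ on the boundary. Let $0<s<1$. If $(1-s)\tilde\phi+s\underline\phi-\phi$ had a positive maximum, then at that point
$$\theta+\ddb\phi\geq s(\theta+\ddb\underline\phi),$$
which is impossible for $\varepsilon\leq\varepsilon(k,s)$. Hence $\phi\geq\tilde\phi-o(1)$.

(3) Where $\rho\geq2/k$ we now have $-o(1)\leq\phi\leq0$ for all $t$. As $|\phi_{tt}|\leq M_k$, it follows that $u_t=o(1)$ there. If $z\notin\Omega$, convexity gives $u_t(z,1)\geq\varphi_1^k(z)-\varphi_0^k(z)\geq-C/k$.
\end{proof}

We normalize the linearized operator to have trace one. Let $\mathcal F=\sum u^{\alpha\bar\alpha}\geq\varepsilon^{-1/(n+1)}$ and
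$$\mathcal Lv=\mathcal F^{-1}u^{\alpha\bar\beta}v_{\alpha\bar\beta},\qquad
\|\sigma\|^2=\mathcal F^{-1}u^{\alpha\bar\beta}\sigma_\alpha\overline{\sigma_\beta}\leq|\sigma|^2,$$
where $\sigma$ is a $(1,0)$-form. For constant vectors $\xi$, \eqref{eq} gives
\begin{equation}\label{id1}
\mathcal Lu_\xi=0,\qquad\mathcal Lu=\frac{n+1}{\mathcal F}=o(1),\qquad\|\partial u_{\bar\alpha}\|^2=\frac{u_{\alpha\bar\alpha}}{\mathcal F}=o(1).
\end{equation}
Since $u_t=u_{\overline{n+1}}$, every smooth function $\zeta$ on $\R$ which is independent of $\varepsilon$ satisfies
\begin{equation}\label{id2}
\|\partial\,\zeta(u_t)\|=o(1),\qquad\mathcal L\,\zeta(u_t)=o(1).
\end{equation}
We also have $\mathcal L(|z|^2+t^2)\geq1$ and $\mathcal L(\varphi_j+t^2)\geq c$.

\section{Quantitative Lemmas}\label{sec3}

For the determinant, the quadratic growth principle of \cite[Section 3]{Yuan} takes the following elementary form.

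\begin{lemma}\label{schur}
Let $\mathbf A=\left(\begin{smallmatrix}D&a\\a^*&\mathbf a\end{smallmatrix}\right)$ be a positive Hermitian matrix, where $D$ is an $N\times N$ block with $D\geq\kappa I$, $\kappa>0$. Then
$$\mathbf a\leq\kappa^{-1}|a|^2+\kappa^{-N}\det\mathbf A.$$
\end{lemma}

\begin{proof}
We have $\det\mathbf A=(\mathbf a-a^*D^{-1}a)\det D$.
\end{proof}

The next lemma says that no boundary condition is needed on the level sets of $u_t$. In this section $G$ is a compact subset of $\bar U\times[0,1]$, which may depend on $\varepsilon$, and $\partial G$ is its boundary in $\C^n\times\R$. By Lemma \ref{basic}, $\partial U\times[0,1]$ does not meet $\Sigma_\eta$.

\begin{lemma}\label{mp}
Let $W$ be smooth, with $W\leq M$ and $\mathcal LW\geq1$ on $G\cap\Sigma_{\eta/2}$, and $W\leq0$ on $\partial G\cap\Sigma_{\eta/2}$. Then $W\leq0$ on $G\cap\Sigma_\eta$ for $\varepsilon\leq\varepsilon(k,\eta,M)$.
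\end{lemma}

\begin{proof}
Choose $\zeta\geq0$ with $\zeta=0$ on $(-\infty,-\eta]$ and $\zeta(-\eta/2)\geq M$. A positive maximum of $W-\zeta(u_t)$ over $G\cap\Sigma_{\eta/2}$ would be attained at an interior point of this set. There \eqref{id2} would give $0\geq1-o(1)$.
\end{proof}

We identify vectors of $\C^{n+1}$ with real tangent vectors.

\begin{lemma}\label{hol}
Let $\xi$ be a complex affine map from $\C^{n+1}$ to itself, with linear part $\xi'$, and let $q=D^2u(\xi,\xi)$. Then $\mathcal Lq\geq-2|\xi'|^2/\mathcal F$ on $U\times(0,1)$.
\end{lemma}

\begin{proof}
The function $u^s(p)=u(p+s\xi(p))$ satisfies
$$\log\det(u^s_{\alpha\bar\beta})=\log\varepsilon+\log|\det(I+s\xi')|^2.$$
Differentiate twice at $s=0$. The concavity of $\log\det$ gives $u^{\alpha\bar\beta}q_{\alpha\bar\beta}\geq-2\re\operatorname{tr}(\xi'\xi')$.
\end{proof}

Let $B(p,\xi)$ be a real quadratic form in $\xi\in\C^n$, depending smoothly on $p$ near $G\cap\Sigma_{\eta'}$. We call $B$ a \textit{barrier} on this set if there are $\kappa,M>0$, independent of $\varepsilon$, with the following properties there:
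\begin{itemize}
\item $B\geq\kappa|\xi|^2$, and the coefficients of $B$ and their first derivatives are bounded by $M$;
\item every unit vector $\xi$ at a point $p$ extends to a complex affine map $\xi:\C^{n+1}\to\C^n$ with $|\xi'|\leq M$ and $\mathcal L[B(\cdot,\xi(\cdot))](p)\leq-\kappa$.
\end{itemize}

\begin{lemma}\label{comp}
Let $0<\eta'<\eta''$, and let $B$ be a barrier on $G\cap\Sigma_{\eta'}$. For small $\varepsilon$,
$$\sup_{G\cap\Sigma_{\eta''}}\ \max_{|\xi|=1}\frac{u_{\xi\xi}}{B}\leq\max\Big\{1,\ \sup_{\partial G\cap\Sigma_{\eta'}}\ \max_{|\xi|=1}\frac{u_{\xi\xi}}{B}\Big\}.$$
\end{lemma}

\begin{proof}
Choose $\zeta\geq1$ with $\zeta=1$ on $(-\infty,-\eta'']$ and $\zeta(-\eta')\geq M_k/\kappa$. Let $\Lambda$ be the maximum of $u_{\xi\xi}/(\zeta(u_t)B)$ over $G\cap\Sigma_{\eta'}$ and $|\xi|=1$. If the assertion fails, then $\Lambda>1$ and the maximum is attained at an interior point $p$. Extend the maximizing vector as in the definition. Then $q-\Lambda\zeta(u_t)B$ has a local maximum at $p$. By Lemma \ref{hol} and \eqref{id2},
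$$-o(1)\leq\mathcal Lq\leq\Lambda\big(\zeta\,\mathcal LB+o(1)\big)\leq-\kappa/2,$$
a contradiction.
\end{proof}

\section{Quantitative Boundary Estimates}\label{sec4}

Apply Lemma \ref{mp} to $\pm u_\xi+|z|^2+t^2-C$ on $G=\bar U\times[0,1]$, where $\xi\in\R^{2n}$ is a unit vector. This gives
\begin{equation}\label{grad}
|\nabla u|\leq C\quad\mbox{on }\Sigma.
\end{equation}
The double normal derivative on the faces is quadratic in the mixed ones.

\begin{proposition}\label{nn}
On $\Omega\times\{0,1\}$ we have $u_{tt}\leq C(1+|\nabla u_t|^2)$.
\end{proposition}

\begin{proof}
On $\Omega\times\{j\}$ the upper left $n\times n$ block of $(u_{\alpha\bar\beta})$ is the complex Hessian of $\varphi_j$. Apply Lemma \ref{schur}.
\end{proof}

\begin{proposition}\label{tn}
On $\Sigma$ we have, for $z\in\Omega$,
$$|\nabla u_t|\leq C\ \mbox{ if }t=1,\qquad|\nabla u_t|\leq C|\rho|^{-1/2}\ \mbox{ if }t=0.$$
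\end{proposition}

\begin{proof}
The barriers in the first two steps are of the type used in \cite{Guan,Yuan}. Put
$$b_0=u-\varphi_0+(C_1+2)t-t^2,\qquad b_1=u-\varphi_1+(C_1+2)(1-t)-(1-t)^2.$$
By Lemma \ref{basic} and \eqref{id1},
\begin{equation}\label{b}
b_0\geq t,\quad b_1\geq1-t,\quad\mathcal Lb_j\leq-c,\quad|(b_j)_t|\leq C,
\end{equation}
and $b_j=0$ on $\Omega\times\{j\}$. Since $\Sigma_{\eta/2}$ is a relative neighborhood of $\Sigma_\eta$, an inequality valid on $\Sigma$ may be differentiated in $t$ at a point of a face where equality holds.

\smallskip
\noindent\textbf{Step 1: the face $t=1$.} Let $W=\pm(u-\varphi_1)_\xi-Kb_1$, with $\xi\in\R^{2n}$ a unit vector. For $K$ large, $\mathcal LW\geq1$, and $W\leq0$ when $t=0$. On $\Sigma\cap\{t=1\}$ we have $z\in\Omega$, so $W=0$. Lemma \ref{mp} gives $W\leq0$ on $\Sigma$. Differentiating at $t=1$ proves the first estimate.

\smallskip
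\noindent\textbf{Step 2: the face $t=0$, along the level sets of $\rho$.} Let $v=u-\rho$. Define $Z=\sum Z^i\partial/\partial z_i$ by
\begin{equation}\label{Z}
\sum_iZ^i\rho_{i\bar j}=\rho_{\bar j}.
\end{equation}
Then $Z\rho$ is real, and it is positive where $\nabla\rho\neq0$. In particular $(\im Z)\rho=0$.

Fix $\delta_0\in(0,1)$ such that $\nabla\rho\neq0$ on $\bar U\cap\{\rho\geq-\delta_0\}$, and $\zeta_0\in C_c^\infty(\Omega)$ equal to $1$ on $\{\rho\leq-\delta_0\}$. In real coordinates $x_1,\dots,x_{2n}$, let $\{T_l\}$ be the finite family of vector fields
$$\im Z,\qquad\rho_{x_a}\partial_{x_b}-\rho_{x_b}\partial_{x_a},\qquad\zeta_0\,\partial_{x_a}.$$
At each point of $\bar U$, the space $\R^{2n}$ is spanned by the $T_l$ and $\re Z$. It is also spanned by the $T_l$ and the $JT_l$, where $J$ is the complex structure. By \eqref{chi}, $T_lv=0$ when $t=0$.

Set $Q=\sum_a\|\partial v_{x_a}\|^2$ and $E=\sum_l(T_lv)^2$. For any fixed smooth vector field $T$ on $\bar U$, \eqref{id1} and \eqref{grad} give
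\begin{equation}\label{LT}
\|\partial(Tv)\|+|\mathcal L(Tv)|\leq C(1+\sqrt Q)\quad\mbox{on }\Sigma.
\end{equation}
By \eqref{id1}, $\|\partial v_{\bar j}\|\leq C$. Hence $\|\partial v_{J\xi}\|\leq\|\partial v_\xi\|+C|\xi|$ for constant $\xi$, and therefore $Q\leq C(1+\sum_l\|\partial(T_lv)\|^2)$. It follows that
\begin{equation}\label{LE}
\mathcal LE\geq2\sum_l\|\partial(T_lv)\|^2-C(1+\sqrt Q)\geq cQ-C\quad\mbox{on }\Sigma.
\end{equation}
By \eqref{b}, \eqref{LT} and \eqref{LE}, Lemma \ref{mp} applies to $\pm T_lv+E-Kb_0$ for $K$ large. We obtain
\begin{equation}\label{tang}
|T_lv|\leq Cb_0\quad\mbox{on }\Sigma.
\end{equation}
Thus $|T_lu_t|\leq C$ on $\Sigma\cap(\Omega\times\{0\})$. This proves the second estimate where $\rho\leq-\delta_0$.

\smallskip
\noindent\textbf{Step 3: the face $t=0$, across the level sets of $\rho$.} Let $(z_0,0)\in\Sigma_\eta$ with $\delta:=-\rho(z_0)\in(0,\delta_0)$. It remains to bound $(\re Z)u_t$ at this point by $C\delta^{-1/2}$. By \eqref{eq} we may assume $\delta\geq M_k^{-2}$. The smallness required of $\varepsilon$ below is then independent of $z_0$. Put
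$$N=(\re Z)v,\qquad f=\rho+\delta+Zv,$$
$$G=\{(z,t)\in\bar U\times[0,1]:\ |z-z_0|^2+b_0+N^2\leq\delta\}.$$
We have $|\rho+\delta|\leq C|z-z_0|$. Together with \eqref{tang}, this gives
\begin{equation}\label{small}
|f|+|\nabla v|\leq C\sqrt\delta,\qquad E+\delta^{-1/2}(\im f)^2\leq Cb_0\quad\mbox{on }G\cap\Sigma.
\end{equation}
The choice \eqref{Z} cancels the derivatives of $\rho$ in $\bar\partial f$:
$$f_{\bar\alpha}=\sum_iZ^iu_{i\bar\alpha}+\sum_i(Z^i)_{\bar\alpha}\,v_i.$$
So $\|\partial\bar f\|\leq o(1)+C|\nabla v|\leq C\sqrt\delta$ on $G\cap\Sigma$. By \eqref{LT} and \eqref{small},
\begin{equation}\label{Lf}
|\mathcal L(f^2)|\leq2|f|\,|\mathcal Lf|+2\|\partial f\|\,\|\partial\bar f\|\leq C\sqrt\delta\,(1+\sqrt Q).
\end{equation}

Consider
$$W=\pm\sqrt\delta\,N-\frac{2}{\sqrt\delta}\re(f^2)-K_1|z-z_0|^2+E-K_2b_0.$$
Given $K_1$, we take $K_2$ large, independently of $\delta$. Then \eqref{b}, \eqref{LT}, \eqref{LE} and \eqref{Lf} give $\mathcal LW\geq1$ on $G\cap\Sigma$, while \eqref{small} gives
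\begin{equation}\label{W}
W\leq\sqrt\delta\,|N|-\frac2{\sqrt\delta}(\re f)^2-K_1\big(|z-z_0|^2+b_0\big)\leq1.
\end{equation}
We check that $W\leq0$ on $\partial G\cap\Sigma$. Since $t\leq b_0<1$ on $G$, there are three cases.
\begin{itemize}
\item If $t=0$ and $z\in\Omega$, then $N=0$.
\item If $t=0$ and $z\notin\Omega$, then $\rho\geq0$ and $N=(\chi'-1)Z\rho\geq0$. Hence $(\re f)^2\geq(\delta+N)^2\geq\delta N$.
\item If $|z-z_0|^2+b_0+N^2=\delta$, then $N=\re f-(\rho+\delta)$ gives
$$\sqrt\delta\,|N|\leq\delta\leq2(\re f)^2+C\big(|z-z_0|^2+b_0\big).$$
\end{itemize}
For $K_1$ large, \eqref{W} yields $W\leq0$ in each case. By Lemma \ref{mp}, $W\leq0$ on $G\cap\Sigma$.

At $(z_0,0)$ the functions $N$, $f$, $T_lv$ and $b_0$ all vanish. So $G$ is a relative neighborhood of this point, $W$ vanishes there, and
$$0\geq W_t=\pm\sqrt\delta\,(\re Z)u_t-K_2(b_0)_t.$$
This is the required bound.
\end{proof}

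Propositions \ref{nn} and \ref{tn} show that on $\Sigma$, for $z\in\Omega$,
\begin{equation}\label{faces}
u_{tt}\leq C\ \mbox{ if }t=1,\qquad u_{tt}\leq C/|\rho|\ \mbox{ if }t=0.
\end{equation}

\section{Global Second Order Estimates}\label{sec5}

\begin{proposition}\label{tt}
Let $R=\max_{\bar U\times[0,1]}(|z|^2+t^2)$. Then
$$(t-u-R/k)\,u_{tt}\leq C\quad\mbox{on }\Sigma.$$
\end{proposition}

\begin{proof}
Choose $\zeta\geq0$, independent of $\varepsilon$, with $\zeta=0$ on $(-\infty,-\eta]$ and $\zeta(-\eta/2)\geq\sup(t-u)$. Put
$$g=t-u+\tfrac1k(|z|^2+t^2-R)-\zeta(u_t).$$
Then $\mathcal Lg\geq1/k-o(1)$. It suffices to bound the maximum $\Lambda$ of $gu_{tt}$ over $\Sigma_{\eta/2}$, and we may assume $\Lambda\geq1$. At a maximum point $p$ we then have $g>0$, so $u_t<-\eta/2$.

If $t=1$ at $p$, then $\Lambda\leq C$ by \eqref{faces}. If $t=0$, then $0<g\leq-\varphi_0^k$. Hence $z\in\Omega$ and $g\leq|\rho|$, and \eqref{faces} applies again.

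Suppose that $p$ is an interior point. Let $y$ be the first order Taylor polynomial of $g$ at $p$, and write $y=\ell+\bar\ell$ with $\ell$ complex affine. Lemma \ref{hol} with $\xi=(0,\dots,0,\ell)$ gives $\mathcal L(y^2u_{tt})\geq-o(1)$. Near $p$,
$$y^2u_{tt}\leq\Lambda\frac{y^2}g=\Lambda\Big(2y-g+\frac{(y-g)^2}{g}\Big),$$
with equality at $p$. Therefore $-o(1)\leq-\Lambda\mathcal Lg(p)\leq-1/(2k)$, a contradiction.
\end{proof}

For the derivatives in $z$ we use the weight $h=t-u+C_0/k$. By Lemma \ref{basic}, $u\leq c\rho$ for $z\in\Omega$, and $u\leq C/k$ on $\Sigma$. So we can fix $C_0$ such that
\begin{equation}\label{h}
c\,(t+|\rho|+1/k)\leq h\leq C,\qquad\mathcal Lh=o(1)\quad\mbox{on }\Sigma.
\end{equation}
Note that $h\leq C_0/k$ when $t=0$ and $z\notin\Omega$.

\begin{proposition}\label{zz}
On $\Sigma$ we have $u_{\xi\xi}\leq C(|\xi|^2+\rho_\xi^2/h)$ for all $\xi\in\R^{2n}$.
\end{proposition}

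\begin{proof}
\textbf{Step 1: a barrier near the corner.} Fix $\vartheta>0$ with $\vartheta|\rho|\leq h/4$ on $\Sigma$. For $K\geq1$ put
$$H=h-\vartheta\rho-K(h^2+\rho^2+t^2),\qquad Y^2=\|\partial h\|^2+\|\partial\rho\|^2+\|\partial t\|^2,$$
with $Y\geq0$. We work on $\Sigma\cap\{h\leq h_0\}$, where $h_0$ is small depending on $K$. In this step the constants $C$ and $c_0$ are independent of $K$, $K_1$ and $h_0$. We have $|\nabla\rho|\geq c$ and
$$\mathcal LH=-(\vartheta+2K\rho)\mathcal L\rho-2KY^2+o(1).$$
Using \eqref{h} and $\mathcal L\rho+\|\partial t\|^2\geq c$, we get
\begin{equation}\label{H}
h/2\leq H\leq2h,\qquad\|\partial H\|\leq CY,\qquad\mathcal LH\leq-c_0-KY^2.
\end{equation}
Let $r=\rho_\xi/h$. We claim that, for suitable constants,
$$B_1=(1+K_1H)|\xi|^2+r^2H$$
is a barrier.

Given $p$ and a unit vector $\xi$, define the affine extension by
$$\frac{\partial\xi^i}{\partial z_\alpha}=\frac{\rho_{\bar i}}{\sum_j|\rho_j|^2}\,\sigma_\alpha,\qquad\sigma_\alpha=rh_\alpha-(\rho_\alpha)_\xi,$$
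where the right-hand sides are evaluated at $p$. Since $|r|\leq Ck$, the linear part is bounded independently of $\varepsilon$. Also $\|\sigma\|\leq C+|r|Y$.

Along the extension, $\rho_\xi=2\re\sum\rho_i\xi^i$ satisfies at $p$
$$\partial(\rho_\xi)=r\,\partial h,\qquad|\mathcal L(\rho_\xi)|\leq C(1+\|\sigma\|).$$
Hence $\partial r=0$ and $h|\mathcal Lr|\leq C(1+|r|Y)$ at $p$. Moreover $\|\partial|\xi|^2\|\leq C\|\sigma\|$ and $\mathcal L|\xi|^2\leq C\|\sigma\|^2$. By \eqref{H} and the Cauchy inequality,
\begin{align*}
\mathcal L|\xi|^2&\leq C(1+r^2Y^2),\\
\mathcal L(r^2H)&\leq-r^2(c_0+KY^2)+C|r|(1+|r|Y)\leq C-(K-C)r^2Y^2,\\
\mathcal L(H|\xi|^2)&\leq-c_0-KY^2+CY(1+|r|Y)+Ch_0(1+r^2Y^2)\\
&\leq-c_0/2+Cr^2Y^2,
\end{align*}
the last step for $K$ large and $h_0$ small. Adding up,
$$\mathcal LB_1\leq C-K_1c_0/2+(C+CK_1-K)r^2Y^2.$$
We choose $K_1$, then $K$, then $h_0$, so that $\mathcal LB_1\leq-1$, and so that $t<1$ on $\Sigma\cap\{h\leq h_0\}$. This proves the claim. From now on these three constants are fixed.

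The form $B_1$ is comparable to $|\xi|^2+\rho_\xi^2/h$. When $t=0$, \eqref{chi} gives
$$u_{\xi\xi}=\chi'\rho_{\xi\xi}+\chi''\rho_\xi^2\leq CB_1,$$
because $h\leq C_0/k$ wherever $\chi''(\rho)\neq0$.

Fix $\eta$ and a large $k$. For $\eta'\in[\eta/2,\eta]$ let
$$\mu(\eta')=\limsup_{\varepsilon\to0}\ \sup\big\{(u_{\xi\xi})^+(p):\ p\in\Sigma_{\eta'},\ h(p)\geq h_0,\ |\xi|=1\big\}\leq M_k,$$
where an empty supremum is zero. For $\eta'<\eta''$ and small $\varepsilon$, Lemma \ref{comp} with $G=\{h\leq h_0\}$ gives
\begin{equation}\label{inner}
u_{\xi\xi}\leq C(1+\mu(\eta'))\,(|\xi|^2+\rho_\xi^2/h)\quad\mbox{on }\Sigma_{\eta''}\cap\{h\leq h_0\}.
\end{equation}

\smallskip
\noindent\textbf{Step 2: a barrier away from the corner.} For $\Lambda>0$ let
$$B_2=e^{-\Theta}|\xi|^2,\qquad\Theta=\Lambda h+|z|^2+t^2.$$
Extend a unit vector $\xi$ at $p$ as $(1+\ell)\xi$, where $\ell$ is complex affine with $\ell(p)=0$ and $\partial\ell=\partial\Theta(p)$. Then $\log B_2=\log|1+\ell|^2-\Theta$ has a critical point at $p$, and there
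$$\mathcal LB_2=-B_2\,\mathcal L\Theta\leq-B_2/2$$
for small $\varepsilon$. So $B_2$ is a barrier, whatever the value of $\Lambda$.

Apply Lemma \ref{comp} with $G=\{h\geq h_0/2\}$. For large $k$, the points of $G\cap\Sigma$ on either face have $z\in\Omega$, so $u_{\xi\xi}\leq C|\xi|^2$ there. On $\{h=h_0/2\}$ we use \eqref{inner}, at a level between $\eta'$ and $\eta''$. We obtain
$$\mu(\eta'')\leq C(\Lambda)+Ce^{-\Lambda h_0/2}\mu(\eta')\quad\mbox{for }\eta/2\leq\eta'<\eta''\leq\eta.$$
Fix $\Lambda$ with $Ce^{-\Lambda h_0/2}\leq1/2$. Iterating through $\nu$ steps from $\eta/2$ to $3\eta/4$ gives $\mu(3\eta/4)\leq2C(\Lambda)+2^{-\nu}M_k$. As $\nu$ is arbitrary, $\mu(3\eta/4)\leq2C(\Lambda)$. Together with \eqref{inner}, this proves the proposition on $\Sigma_\eta$.
\end{proof}

Plurisubharmonicity gives $u_{\xi\xi}\geq-u_{J\xi J\xi}$ and $|u_{it}|^2\leq u_{i\bar i}u_{tt}$. Also $t-u\geq c(t+d)$ for $z\in\Omega$. The two propositions therefore imply
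\begin{equation}\label{all}
|D^2u|\leq\frac C{t+d},\qquad u_{\xi\xi}\leq C\Big(|\xi|^2+\frac{\rho_\xi^2}{t+d}\Big)
\end{equation}
on $\Sigma\cap\{z\in\Omega,\ d\geq C/k\}$.

\section{Regularity of the Geodesic}\label{sec6}

As observed by Darvas-Rubinstein \cite{DR} for closed manifolds,
\begin{equation}\label{min}
P(z)=\min_{0\leq t\leq1}\Phi(z,t).
\end{equation}
Indeed, $P\leq\Phi$ by the definition of $\Phi$. Conversely, the minimum lies below both $\varphi_j$, and it is plurisubharmonic by Kiselman's minimum principle \cite{Kis}.

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{basic} we can choose approximate solutions $u^l$, $l=1,2,\dots$, converging uniformly to $\Phi$ on $\bar\Omega\times[0,1]$, such that \eqref{all} holds for $u^l$ wherever $u^l_t\leq-1/l$ and $d\geq1/l$.

We first prove interior regularity. Put
$$\Phi^-(z,t)=\min_{0\leq s\leq t}\Phi(z,s),\qquad V^l(z,t)=\min_{0\leq s\leq t}\Big(u^l(z,s)-\frac{t-s}l\Big).$$
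Then $V^l\to\Phi^-$ uniformly. Let $d(z_0)\geq1/l$ and $0<t_0<1$, and let the minimum defining $V^l(z_0,t_0)$ be attained at $s_0$. If $s_0=0$, then $\varphi_0(z)-t/l$ touches $V^l$ from above at $(z_0,t_0)$. If $s_0>0$, then $u^l_t(z_0,s_0)\leq-1/l$, and
$$u^l(z,s_0+t-t_0)-(t_0-s_0)/l$$
touches $V^l$ from above there. In both cases the Hessian of the touching function at $(z_0,t_0)$ is at most $C/d(z_0)$. So the $V^l$ are locally semiconcave, uniformly in $l$, and $\Phi^-$ is locally semiconcave. Exchanging the endpoints, the same holds for $\Phi^+=\min_{t\leq s\leq1}\Phi(z,s)$.

Convexity in $t$ and \eqref{min} give $\Phi=\Phi^-+\Phi^+-P$. By Proposition \ref{roof}, $\Phi$ is locally semiconcave. Being also subharmonic, it is locally $C^{1,1}$ in $\Omega\times(0,1)$.

By convexity in $t$, we now have $u^l_t\to\Phi_t$ locally uniformly. Hence \eqref{all} passes to the limit on the open set $\{\Phi_t<0\}$, and gives \eqref{est1} and \eqref{est2} there. On $\{\Phi_t>0\}$ we exchange the endpoints and use $|(\varphi_1)_\xi|\leq C(|(\varphi_0)_\xi|+d|\xi|)$. On $\{\Phi_t=0\}$ we have $\Phi=P$ by \eqref{min}. Thus $D^2\Phi=D^2P$ almost everywhere on this set, and $D^2P$ is bounded.

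This proves \eqref{est1} and \eqref{est2}. Regularity up to the boundary away from $\mathcal C$ follows from \eqref{est1}. So does the Sobolev regularity, since $\mathcal C$ has codimension two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(1) Let $0<t_1<t_2<1$. By \eqref{est1} and plurisubharmonicity, $|\nabla\Phi_t|^2\leq C'\Phi_{tt}$ almost everywhere on $\Omega\times[t_1,t_2]$, with $C'$ depending also on $t_1,t_2$. Integrating in $t$,
$$|\nabla\Phi(z,t_2)-\nabla\Phi(z,t_1)|^2\leq C'\big(\Phi_t(z,t_2)-\Phi_t(z,t_1)\big).$$
By continuity this holds on $\bar\Omega$, and the right-hand side vanishes on $\partial\Omega$. So for $p\in\partial\Omega$ the outward normal vector $\nabla\Phi(p,t)$ is independent of $t\in(0,1)$. Its length is at most $|\nabla P(p)|$, because $P\leq\Phi\leq0$.

For the reverse inequality, let the minimum in \eqref{min} be attained at $s=s(z)$. Convexity and $\Phi\leq0$ give
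$$\Phi(z,t)\leq\frac ts\,P(z)\ \mbox{ if }t\leq s,\qquad\Phi(z,t)\leq\frac{1-t}{1-s}\,P(z)\ \mbox{ if }t\geq s.$$
Let $z\to p$ along the normal, through a sequence on which $s(z)$ converges to some $s_*\in[0,1]$. Divide by $d(z)$ and pass to the limit. Then let $t\to s_*$ in $(0,1)$. We get $|\nabla\Phi(p,\cdot)|\geq|\nabla P(p)|$.

(2) Take $j=0$, and let $\nu$ be the inner unit normal at $p$. On the segment from $(p,s)$ to $(p+s\nu,0)$ we have $\mathfrak d=s$, for small $s$. By (1), the values of $\nabla\Phi$ at its two ends differ by an amount bounded below as $s\to0$. So the essential supremum of $s|D^2\Phi|$ on every neighborhood of the segment is bounded below.

(3) Necessity follows from (2). Suppose that $\nabla\varphi_0=\nabla\varphi_1=\nabla P$ on $\partial\Omega$. By symmetry and Proposition \ref{roof}, it suffices to bound $D^2\Phi$ on $\{\Phi_t<0\}$. The function $\tilde P$ equal to $P$ on $\Omega$ and to $\rho$ outside is $C^{1,1}$, and hence plurisubharmonic near $\bar\Omega$.

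Replace $\varphi_1$ by $\lambda\varphi_1$ with $1/2<\lambda<1$. This changes the geodesic by $O(1-\lambda)$, and the new geodesic still lies above $\tilde P$ on $\Omega$. Now $\rho-\varphi_1$ is a defining function near $\partial\Omega$. After shrinking $U$, we repeat the construction of Section \ref{sec2} with $A=1$, with $\varphi_1^k$ given by \eqref{ext}, and with $\varphi_0^k=\rho-1/k$ on all of $\bar U$. The extension of the geodesic by $\rho$ is plurisubharmonic, as one sees by gluing it to $\tilde P$. So Lemma \ref{basic} holds with the same proof, with $C(\lambda)/k$ in place of $2/k$ in its last assertion.

There is now no crease on the face $t=0$. Thus \eqref{grad}, Proposition \ref{nn} and Step 1 of Proposition \ref{tn} apply to both faces, with $\varphi_0^k$ in place of $\varphi_0$ and with constants independent of $\lambda$. They give $|D^2u|\leq C$ on $\Sigma\cap\{t=0,1\}$. For constant unit vectors $\xi\in\R^{2n+1}$ we have $\mathcal Lu_{\xi\xi}\geq0$. Lemma \ref{mp}, applied to $u_{\xi\xi}+|z|^2+t^2-C$, then gives $|D^2u|\leq C$ on $\Sigma$. Letting $\varepsilon\to0$, $k\to\infty$, $\lambda\to1$ and $\eta\to0$, we obtain $|D^2\Phi|\leq C$ on $\{\Phi_t<0\}$.
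\end{proof}

\begin{remark}\label{example}
The condition in Theorem \ref{thm2}(3) is not local along $\partial\Omega$. Let $\Omega$ be the unit disc. Let $\mathcal G\leq0$ be the Green function of $\{|z|<1/2\}$ with pole at $1/4$, extended by zero. For small $\kappa>0$ the functions
$$g_0=\log|z|,\qquad g_1=\max\{\log|z|,-\log2\}+\kappa\,\mathcal G$$
are subharmonic on $\C$. Mollify them radially at scale $s$ and add $s(|z|^2-1)$. This gives $\varphi_0,\varphi_1\in\mathcal H$ which coincide near $\partial\Omega$.

Suppose that $\nabla P=\nabla\varphi_0$ on $\partial\Omega$ along a sequence $s\to0$. Then the envelopes have Riesz mass $1+2s$. A subsequence converges in $L^1$ to a subharmonic function of mass at most $1$ lying below $\min\{g_0,g_1\}$. But such a function has atoms of mass at least $1$ at $0$ and at least $\kappa$ at $1/4$. So for all small $s$ the geodesic is not globally $C^{1,1}$.
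\end{remark}

\appendix

\section{Regularity of the rooftop envelope}\label{app}

Second order bounds for rooftop envelopes on closed K\"ahler manifolds are due to Darvas-Rubinstein \cite{DR}. We need a bound up to the boundary. It follows by combining Berman's approximation \cite{Berman} with boundary estimates of the type in \cite{CKNS,ITW}.

\begin{proposition}\label{roof}
For $\varphi_0,\varphi_1\in\mathcal H$ we have $P\in C^{1,1}(\bar\Omega)$.
\end{proposition}

\begin{proof}
For large $\gamma$ let
$$F=-\frac1\gamma\log\frac{e^{-\gamma\varphi_0}+e^{-\gamma\varphi_1}}2.$$
Then $0\leq F-\min\{\varphi_0,\varphi_1\}\leq1/\gamma$ and $F=0$ on $\partial\Omega$. At each point $\nabla F$ is a convex combination of the $\nabla\varphi_j$, and $D^2F\leq C$. By \cite[Theorem 1.1]{CKNS} there is a strictly plurisubharmonic $\psi\in C^\infty(\bar\Omega)$ with
$$\log\det(\psi_{i\bar j})=\gamma(\psi-F)\ \mbox{ in }\Omega,\qquad\psi=0\ \mbox{ on }\partial\Omega.$$
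We show that $\psi\to P$ as $\gamma\to\infty$, with uniformly bounded $C^2$ norm.

At an interior maximum of $\psi-F$ we have $(\psi_{i\bar j})\leq C$. Hence $\psi\leq F+C/\gamma$, and so $\psi\leq P+C/\gamma$. Enlarge $A$ so that $(A\rho_{i\bar j})\geq I$. For $0<s\leq1$,
$$\psi\geq(1-s)P+sA\rho+\frac n\gamma\log s.$$
Indeed, at a positive maximum of the right-hand side minus $\psi$ we would have both $\det(\psi_{i\bar j})\geq s^n$ and $\gamma(\psi-F)<n\log s$. Taking $s=1/\gamma$ gives uniform convergence, and $s=1$ gives $\psi\geq A\rho$. Since $\psi\leq-c$ on a fixed ball, the Hopf lemma now gives $c\leq|\nabla\psi|\leq C$ on $\partial\Omega$.

Let $L=\psi^{i\bar j}\partial_i\partial_{\bar j}-\gamma$. If $T$ generates holomorphic isometries of $\C^n$ and $\xi$ is a constant vector, then
$$L(T\psi)=-\gamma\,TF,\qquad L\psi_{\xi\xi}\geq-\gamma F_{\xi\xi}.$$
The maximum principle gives $|\nabla\psi|\leq C$. It also reduces the upper bound for $D^2\psi$ to a bound on $\partial\Omega$. The lower bound then follows from subharmonicity.

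Fix $p\in\partial\Omega$. On vectors tangent to $\partial\Omega$ we have $D^2\psi=(|\nabla\psi|/|\nabla\rho|)D^2\rho$. So the tangential second derivatives are bounded, and the complex tangential block of $(\psi_{i\bar j})$ is at least $c$.

Let $\xi$ be a unit tangent vector at $p$. As $U(n)$ acts transitively on the sphere, there is a skew-Hermitian matrix $\mathbf S$ of bounded norm with $\langle \mathbf S\nabla\rho,e\rangle=D^2\rho(\xi,e)$ for all $e\in T_p\partial\Omega$. The field $T=\xi+\mathbf S(z-p)$ then satisfies $|T\rho|\leq C|z-p|^2$ on $\partial\Omega$. Put $b=|z-p|^2-A\rho$. We have $|T\psi|\leq Cb$ on $\partial\Omega$, $|TF|\leq Cb$ in $\Omega$, and $Lb\leq-\gamma b$. Hence $|T\psi|\leq Cb$ in $\Omega$. Differentiating along the normal at $p$ bounds the tangential-normal derivatives.

Finally $\det(\psi_{i\bar j})=1$ on $\partial\Omega$, so Lemma \ref{schur} bounds the double normal derivative.
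\end{proof}

\end{document}
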